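\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm, amsmath, amssymb, cite, enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{itemsep=2pt}

\title{Unflippable triangulations of spheres and orientable 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study simplicial triangulations of closed manifolds on which no bistellar move can be made without adding a vertex. Four such triangulations of the 3-sphere were known.

We construct one with $n$ vertices for every $n\ge 544$, and deduce that the $d$-sphere has one with $n$ vertices whenever $d\ge 3$ and $n\ge d+541$.

More generally, every closed orientable 3-manifold has at least $2^n$ of them with $n$ vertices for all large $n$. So Negami's theorem, that triangulations of a surface with the same large number of vertices are connected by flips, fails for every closed orientable 3-manifold.
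\end{abstract}

\section{Introduction}

Throughout, manifolds are connected and piecewise linear, and triangulations are simplicial complexes, considered up to isomorphism. Suppose that the link of a non-empty face $\alpha$ in a triangulation of a closed manifold is the boundary of a simplex $\beta$ that is not a face. The corresponding \emph{bistellar move} replaces $\alpha*\partial\beta$ by $\partial\alpha*\beta$. When $\alpha$ is a facet, $\beta$ is a new vertex and the move subdivides $\alpha$. A triangulation is \emph{unflippable} if these subdivisions are its only moves. A \emph{flip} is a move that neither adds nor removes a vertex, and $G_M(n)$ denotes the graph of $n$-vertex triangulations of $M$, with an edge for each flip.

By Pachner's theorem, bistellar moves connect any two triangulations of a closed manifold \cite{pachner}. For surfaces, flips alone are nearly enough. Wagner proved that $G_{S^2}(n)$ is always connected \cite{wagner}. Other surfaces can have unflippable triangulations, since a triangulation by a complete graph leaves no room for a new diagonal. However, Negami proved that for every closed surface $M$, the graph $G_M(n)$ is connected once $n$ is large enough \cite{negami}.

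In 1980, Altshuler, Bokowski and Steinberg asked whether $G_{S^3}(n)$ is connected \cite{abs}. Dougherty, Faber and Murphy showed that it is not when $n=16$, by finding an unflippable 3-sphere \cite{dfm}. This left open whether, as for surfaces, the obstruction is confined to finitely many values of $n$. We prove that the opposite is true.

\begin{theorem}\label{three-sphere}
For every $n\ge 544$ there is an unflippable triangulation of $S^3$ with $n$ vertices. In particular, $G_{S^3}(n)$ is disconnected.
\end{theorem}

The same follows in all higher dimensions.

\begin{theorem}\label{all spheres}
For every $d\ge 3$ and $n\ge d+541$ there is an unflippable triangulation of $S^d$ with $n$ vertices.
\end{theorem}

In fact there is no closed orientable 3-manifold for which the analogue of Negami's theorem holds, and the number of exceptions grows at least exponentially.

\begin{theorem}\label{orientable}
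Let $M$ be a closed orientable 3-manifold. For all sufficiently large $n$, there are at least $2^n$ unflippable triangulations of $M$ with $n$ vertices. In particular, $G_M(n)$ has at least $2^n$ components.
\end{theorem}

The previously known unflippable 3-spheres are all \emph{neighbourly}, meaning that their graphs are complete. Our examples can be very sparse.

\begin{theorem}\label{bounded}
For every closed orientable 3-manifold $M$ there is a constant $\Delta$ such that, for all sufficiently large $n$, some unflippable $n$-vertex triangulation of $M$ has no vertex with more than $\Delta$ neighbours.
\end{theorem}

The recent work of Faber and Murphy \cite{fm} lists four known unflippable 3-spheres: the one with 16 vertices, and one with 20 and two with 21 vertices from Spreer's census of cyclic triangulations \cite{spreer}. They also show by computer that $G_{S^3}(n)$ is connected for $n\le 11$. Among other 3-manifolds, the 15-vertex 3-torus of K\"uhnel and Lassmann is unflippable \cite{kl,fm}. As far as we know, no 3-manifold was known to have infinitely many unflippable triangulations. In higher dimensions, Bagchi and Datta turned the 16-vertex sphere into an unflippable $d$-sphere with $d+13$ vertices for each $d\ge 4$ \cite{bd}, and Gaifullin found unflippable 15-spheres with 26 vertices \cite{gaifullin}.

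Flip connectivity has also been studied in related settings. If triangulations are not required to be simplicial, then Matveev and Piergallini proved that flips connect all one-vertex triangulations of a closed 3-manifold that have at least two tetrahedra \cite{matveev,piergallini}. For 4-manifolds, Lishak and Nabutovsky found triangulations so far apart that $G_M(n)$ must be disconnected for infinitely many $n$ \cite{ln}. Their method uses presentations of the trivial group, and it neither applies in dimension three nor produces unflippable triangulations.

In Section 2 we develop a way of triangulating circle bundles, and use it to prove Theorems \ref{three-sphere} and \ref{all spheres}. In Section 3 we cut an arbitrary closed orientable 3-manifold into solid tori that can be filled with these bundles, which gives Theorems \ref{orientable} and \ref{bounded}. Section 4 collects some open problems. None of the proofs uses a computer.

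\section{Unflippable triangulations of spheres}

In a triangulated 3-manifold, the \emph{degree} of an edge is the number of tetrahedra containing it. An interior triangle is \emph{blocked} if the two vertices that complete it to a tetrahedron are adjacent.

\begin{proposition}\label{criterion}
A triangulation of a closed 3-manifold is unflippable if every triangle is blocked and every edge has degree at least 4.
\end{proposition}

\begin{proof}
A move at a triangle requires that triangle not to be blocked. A move at an edge requires it to have degree 3, and a move at a vertex requires all edges at that vertex to have degree 3.
\end{proof}

Our approach is to replace each vertex of a triangulated surface by a cycle, and to triangulate the resulting circle bundle so that the vertices over any one face are pairwise adjacent. This blocks the triangles. We use prisms and layered tetrahedra, which are standard tools for triangulating Seifert fibred spaces \cite{jr,bs}. For simplicial circle bundles and their Euler numbers, see also \cite{ms,mnev}. With prisms and layers alone, the degree condition forces all pieces of our bundle to twist in the same direction, and they twist too much to give $S^3$. We overcome this with a block built around the 7-vertex solid torus, which allows the direction to change.

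The complexes in this section are described using vertices $u_i$ with $i\in\Z$, and are invariant under adding 1 to all indices. The \emph{shift} of a directed edge $u_iv_j$ is the integer $j-i$. We then fix $m\in\{3,7\}$ and read the indices modulo $m$. The cycle $u_0u_1\dots u_{m-1}$ is the \emph{fibre} of $u$. Any other edge between two of its vertices is a \emph{chord}, and an edge between different fibres is a \emph{rung}.

Suppose that no edge within a fibre has shift divisible by $m$, and that for all $u$ and $v$, possibly equal, the different shifts occurring from $u$ to $v$ are incongruent modulo $m$. Then the quotient is a simplicial complex. Indeed, two simplices with the same image can be translated by multiples of $m$ to share a vertex, and then the shifts determine their other vertices. Each edge of the quotient keeps its integer shift. Shifts sum to zero around every triangle, so the total shift of a closed walk depends only on its homology class. A fibre has total shift $m$.

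For $c\in\Z+\frac12$, let $A(uv,c)$ be the annulus with triangles
\[
u_i\,v_{i+c-1/2}\,v_{i+c+1/2}\qquad\text{and}\qquad u_i\,u_{i+1}\,v_{i+c+1/2}.
\]
Its rungs from $u$ to $v$ have shifts $c\pm\frac12$, and $A(uv,c)=A(vu,-c)$. For $s\in\Z$, the \emph{layer} $L(uv,s)$ consists of the tetrahedra $u_iu_{i+1}v_{i+s}v_{i+s+1}$. Each has two faces in $A(uv,s-\frac12)$ and two in $A(uv,s+\frac12)$. In this layer, rungs of shift $s$ have degree 2 and rungs of shift $s\pm1$ have degree 1.

Given $\eps\in\{1,-1\}$ and $\ell\ge0$, the $\ell$ layers between $A(uv,c)$ and $A(uv,c+\eps\ell)$ form a \emph{stack} of \emph{sign} $\eps$ and \emph{length} $\ell$. A stack of length 0 is just an annulus. The shifts of the rungs in the stack are the $\ell+2$ consecutive integers
\[
c-\tfrac{\eps}{2},\quad c+\tfrac{\eps}{2},\quad\dots,\quad c+\eps\ell+\tfrac{\eps}{2}.
\]
Viewed from its other end, with $uv$ replaced by $vu$, the stack has the same sign.

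Next we describe the two blocks. By a \emph{longitude} of a solid torus we mean any simple closed curve on its boundary that generates its fundamental group.

\begin{lemma}\label{blocks}
Let $\eps\in\{1,-1\}$ and $c_{uv},c_{vw},c_{wu}\in\Z+\frac12$. Suppose that these three numbers sum to $\frac{\eps}{2}$, or that $m=7$ and they sum to $\frac{5\eps}{2}$. Then there is a triangulated solid torus on the fibres of $u,v,w$, called a \emph{plain block} in the first case and a \emph{block rooted at $u$} in the second, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its boundary is the union of the annuli $A(e,c_e)$ for $e\in\{uv,vw,wu\}$, and each fibre is a longitude.
\item In $A(e,c_e)$, the rungs of shift $c_e-\frac{\eps}{2}$ have degree 3. Those of shift $c_e+\frac{\eps}{2}$ have degree 2 in a plain block and degree 3 in a rooted block.
\item A plain block has no interior edges. The interior edges of a rooted block are all the chords of the fibre of $u$, together with the rungs of shift $c_e-\frac{5\eps}{2}$ for $e=uv$ and $e=wu$. We call these rungs \emph{hidden}. Every interior edge has degree at least 4.
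\item Every simplex not in the boundary meets all three fibres or contains an interior edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Negating all indices changes the sign of $\eps$ and of each $c_e$. Adding a constant to the indices in each fibre changes the $c_e$ by any three integers of sum zero. So one example of each block with $\eps=1$ is enough.

The plain block has $(c_{uv},c_{vw},c_{wu})=(\frac12,\frac12,-\frac12)$ and the tetrahedra
\[
u_iv_iw_iw_{i+1},\qquad u_iv_iv_{i+1}w_{i+1},\qquad u_iu_{i+1}v_{i+1}w_{i+1}.
\]
This is the staircase triangulation of a cycle of $m$ triangular prisms, and the properties can be read off from the list.

The rooted block has $(c_{uv},c_{vw},c_{wu})=(\frac12,-\frac12,\frac52)$ and the following seven tetrahedra for each $i$.
\[
\begin{array}{c|l|l}
\text{type}&\text{tetrahedron}&\text{new face}\\ \hline
1&u_i\,u_{i+2}\,u_{i+3}\,w_i&u_{i+3}\\
2&u_i\,u_{i+1}\,u_{i+2}\,u_{i+3}&u_{i+1}u_{i+3}\\
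3&u_i\,u_{i+3}\,v_{i+1}\,w_i&v_{i+1}\\
4&u_i\,v_i\,v_{i+1}\,w_i&v_iv_{i+1}\\
5&u_i\,u_{i+1}\,u_{i+3}\,v_{i+1}&u_{i+1}v_{i+1}\\
6&u_{i+3}\,v_{i+1}\,w_i\,w_{i+1}&w_{i+1}\\
7&u_{i+1}\,u_{i+3}\,v_{i+1}\,w_{i+1}&u_{i+1}w_{i+1}
\end{array}
\]
The rungs lie in tetrahedra of the following types.
\[
\begin{array}{c|ccc|cc|ccc}
&\multicolumn{3}{c|}{u\text{ to }v}&\multicolumn{2}{c|}{v\text{ to }w}&\multicolumn{3}{c}{w\text{ to }u}\\
\text{shift}&0&1&-2&-1&0&2&3&0\\ \hline
\text{types}&457&345&3567&346&467&167&136&1347
\end{array}
\]
A chord of shift 2 lies in five tetrahedra, of types $1,2,2,5,7$, and a chord of shift 3 lies in four, of types $1,2,3,5$. The shifts are incongruent modulo 7 as required, so the block is a simplicial complex. The triangles
\[
u_iv_iv_{i+1},\ \ u_iu_{i+1}v_{i+1},\ \ v_iv_{i+1}w_i,\ \ v_{i+1}w_iw_{i+1},\ \ u_{i+2}u_{i+3}w_i,\ \ u_{i+3}w_iw_{i+1}
\]
lie in one tetrahedron each and form the three annuli. Every other triangle lies in two tetrahedra, and contains a chord or meets all three fibres. It remains to identify the topology.

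Take the indices in $\Z$, and let $S_i$ be the disc with triangles $u_iu_{i+1}u_{i+2}$, $u_iu_{i+2}w_i$ and $u_iv_iw_i$. The tetrahedra with parameter less than $i$ meet those with parameter at least $i$ exactly in $S_i$. List the tetrahedra with parameters $0,\dots,6$ in order of parameter and then of type. Each one after the first meets the earlier ones in the one or two triangles that do not contain its new face. Here the new face is given by the first table, except that for $i=0$ it is $u_1$ for type 2 and $v_0$ for type 4. This is a shelling, so these tetrahedra form a ball.

The block is obtained from this ball by identifying the disjoint boundary discs $S_0$ and $S_7$, and its boundary is a torus. So it is a solid torus with meridian disc $S_0$. The fibre of $v$ crosses $S_0$ once, and the other two fibres are parallel to it.
\end{proof}

We now assemble the blocks. A \emph{base} is an oriented triangulated compact surface $B$ with non-empty boundary. A \emph{plan} on $B$ gives each edge $e$ a sign $\eps_e$ and a length $\ell_e\ge0$, gives each face $f$ a sign $\eps_f$, and declares each face to be either plain or, if $m=7$, rooted at one of its vertices. We require that no vertex is the root of two faces, that interior edges have positive length, and that each plain face has the same sign as its three edges. The \emph{twist} of the plan is
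\[
\sum_{f\text{ plain}}\frac{\eps_f}{2}\;+\sum_{f\text{ rooted}}\frac{5\eps_f}{2}\;+\;\sum_e\eps_e\ell_e .
\]

Direct the boundary edges along $\partial B$, and give each of them a number $b_e\in\Z+\frac12$ so that these numbers sum to the twist. We claim that we can choose $c_{f,e}\in\Z+\frac12$ for each face $f$ and each edge $e$ of $f$, directed along $\partial f$, so that
\begin{itemize}
\item the three numbers of $f$ sum to $\frac{\eps_f}{2}$ if $f$ is plain, and to $\frac{5\eps_f}{2}$ if $f$ is rooted,
\item $c_{f,uv}+\eps_{uv}\ell_{uv}=-c_{f',vu}$ if $uv$ lies in two faces $f$ and $f'$, and
\item $c_{f,e}+\eps_e\ell_e=b_e$ if $e$ is a boundary edge.
\end{itemize}
Take a spanning tree of the dual graph and satisfy the conditions of the edges outside it. Then work inwards from the leaves, using each tree edge to satisfy the condition of one face. The condition of the last face follows by summing all the equations.

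Now put the block given by Lemma \ref{blocks} over each face, and a stack of sign $\eps_e$ and length $\ell_e$ over each edge $e$. By the conditions above, they fit together along their annuli. We call the result a \emph{realisation} of the plan. It is \emph{proper} if, over each edge of $B$, the $\ell_e+2$ shifts of the stack and the shifts of the hidden rungs of the incident blocks lie in pairwise different classes modulo $m$.

\begin{lemma}\label{assembly}
A proper realisation is a triangulation of $B\times S^1$, in which the fibre of $u$ is $\{u\}\times S^1$ and the boundary consists of the annuli $A(e,b_e)$. Every interior edge has degree at least 4, and any two tetrahedra sharing a triangle lie over a common face of $B$.
\end{lemma}

\begin{proof}
Gluing a layer to a boundary annulus attaches $m$ tetrahedra, each along two adjacent triangles, and this does not change the homeomorphism type. So we may absorb each stack into a block at one of its ends. By Lemma \ref{blocks}(i), the resulting solid torus over a face $f$ can be identified with $f\times S^1$, with its fibres and boundary annuli lying over the vertices and edges of $f$. After an isotopy these fibrations agree on the common annuli. We obtain a circle bundle over $B$, oriented by increasing index, and it is trivial because $B$ has non-empty boundary.

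We check that no two simplices have the same vertex set. A simplex meeting three fibres belongs to just one block. The ends of a chord or a hidden rung are joined in just one block and in no stack, because the roots are distinct and the realisation is proper. By Lemma \ref{blocks}(iv), all the remaining simplices lie in stacks. Each stack is simplicial, and different stacks meet only in fibres.

An interior edge of a fibre lies in at least three blocks and three layers. Chords and hidden rungs have degree at least 4 by Lemma \ref{blocks}(iii). Now consider a stack of positive length and sign $\eps$ that starts at the annulus $A(e,c)$ of a block. Its rungs of shift $c-\frac{\eps}{2}$ have degree 1 in the stack. They have degree 3 in the block, because the block is rooted or has sign $\eps$. Its rungs of shift $c+\frac{\eps}{2}$ have degree at least 2 in both the stack and the block. The same holds at the other end if there is a block there, and a rung in neither end annulus has degree $1+2+1$ in the stack.

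Finally, interior edges of $B$ have positive length, so no two blocks share a triangle. Hence two tetrahedra sharing a triangle lie in one block, in one stack, or in a block and an incident stack.
\end{proof}

Our pieces will be glued along the following tori. For $\ell\ge3$, let $T_\ell$ be the torus with vertex set $\Z_3\times\Z_\ell$ in which each \emph{square} $\{x,x+1\}\times\{y,y+1\}$ is cut into two triangles by the \emph{diagonal} from $(x,y)$ to $(x+1,y+1)$. The 3-cycles $\Z_3\times\{y\}$ are the \emph{rings} of $T_\ell$.

The next lemma is the heart of the construction.

\begin{lemma}\label{X}
For every $k\ge3$ there is a triangulated solid torus $X_k$ with $28k+238$ vertices and boundary $T_7$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The rings are meridians.
\item Every interior triangle is blocked, and every interior edge has degree at least 4.
\item The 21 boundary vertices are pairwise adjacent, and each square spans a tetrahedron.
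\item Every boundary edge other than a diagonal has degree at least 3.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=7$. Draw six disjoint concentric cycles on the sphere, of lengths $k,k,8,8,k+9,k+9$ in this order. They have $4k+34$ vertices in total, and divide the sphere into a disc $R_0$, annuli $R_1,\dots,R_5$ and a disc $R_6$. Give these seven regions the signs
\[
-,\ +,\ -,\ -,\ +,\ -,\ +.
\]

Each odd region is bounded by two cycles of the same length $r$. Triangulate it as an antiprism, so that its vertices are $z_1,\dots,z_{2r}$ and its faces are $z_{i-1}z_iz_{i+1}$, with indices modulo $2r$. Root this face at $z_i$, and give each edge $z_iz_{i+1}$ length 3. These faces and edges take the sign of the region. Every vertex on the sphere is now the root of exactly one face.

Triangulate each even region simplicially without new vertices, using only edges between the two cycles in the case of an annulus. Its faces are plain, and its edges, including those of its bounding cycles, have length 5. All of them take the sign of the region.

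Up to sign, an odd region contributes $2r\cdot\frac52+2r\cdot3=11r$ to the twist. An even annulus with $r$ vertices has $r$ faces and $2r$ edges, so it contributes $\frac{21}{2}r$. A disc with $r$ vertices has $r-2$ faces and $2r-3$ edges, so it contributes $\frac{21}{2}r-16$. The total is
\begin{multline*}
-\left(\tfrac{21}{2}k-16\right)+11k-\tfrac{21}{2}(k+8)-88\\
+\tfrac{21}{2}(k+17)-11(k+9)+\left(\tfrac{21}{2}(k+9)-16\right)=2.
\end{multline*}
Remove the interior of one face of $R_6$. This leaves a plan of twist $\frac32$ on a disc, whose three boundary edges have sign $+$ and length 5. Let $X_k$ be a realisation with $b_e=\frac12$ on each boundary edge.

An edge of length 5 carries seven consecutive shifts and no hidden rungs. Consider an edge $z_iz_{i+1}$ of length 3 and sign $\eps$, with its stack running from $c$ to $c+3\eps$. Both incident faces have sign $\eps$ and are rooted at an end of this edge. The stack carries the five shifts $c-\frac{\eps}{2},\dots,c+\frac{7\eps}{2}$. The hidden rungs of the first block have shift $c-\frac{5\eps}{2}$, which is congruent to $c+\frac{9\eps}{2}$ modulo 7. Those of the second block, read in the same direction, have shift $c+3\eps+\frac{5\eps}{2}=c+\frac{11\eps}{2}$. So over every edge each class modulo 7 occurs exactly once.

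Thus the realisation is proper, and the fibres of adjacent vertices are completely joined. Every fibre also has all of its chords, since every vertex is a root. So the 21 vertices over any face, including the removed one, are pairwise adjacent. By Lemma \ref{assembly}, $X_k$ is a solid torus satisfying (ii).

Name the three boundary vertices of the disc by $x\in\Z_3$ in order, and write $(x,y)$ for the vertex of index $y$ in the fibre of $x$. The three annuli $A(e,\frac12)$ then form $T_7$. The last layer over each boundary edge is $L(e,0)$, whose tetrahedra are spanned by the squares. This proves (iii). The edges of the rings are the rungs of shift 0, which have degree $2+1$, and the edges of the fibres lie in every incident layer. This proves (iv).

A ring has total shift 0, while $H_1(X_k)\cong\Z$ is generated by a fibre, which has total shift 7. So a ring is an essential simple closed curve on the boundary that is null-homologous in $X_k$. It is therefore a meridian.
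\end{proof}

We pair $X_k$ with a simpler bundle whose fibres are 3-cycles. Call a base \emph{admissible} if its number of faces is divisible by 3 and every edge between two boundary vertices is a boundary edge.

\begin{lemma}\label{Y}
For every admissible base $B$ there is a triangulation $Y(B)$ of $B\times S^1$, with three vertices over each vertex of $B$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Over each boundary cycle of length $\ell$ lies a copy of $T_\ell$. Its rings are the fibres, and its diagonals have degree 3.
\item Every interior edge has degree at least 4, and any two tetrahedra sharing a triangle lie over a common face of $B$.
\item The fibres at the two ends of an interior edge of $B$ are completely joined, and all rungs lie over edges of $B$.
\item Every simplex not in the boundary has a vertex over an interior vertex of $B$.
\end{enumerate}
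\end{lemma}

\begin{proof}
Let $m=3$. Make every face plain and every sign negative. Give the interior edges length 1 and the boundary edges length 0. If $B$ has $F$ faces and $b$ boundary edges, then the twist is
\[
-\frac F2-\frac{3F-b}{2}=\frac b2-2F.
\]
Take $b_e=\frac12-2F$ on one boundary edge and $b_e=\frac12$ on the others. Each stack carries at most three consecutive shifts, so the realisation is proper. Lemma \ref{assembly} gives (ii), and (iii) holds because each interior edge carries exactly three shifts.

As 3 divides $F$, every $b_e$ is congruent to $\frac12$ modulo 3. So the boundary tori are as described. The diagonals are the rungs of shift $b_e+\frac12$, which have degree 3 by Lemma \ref{blocks}(ii). Lastly, every interior edge and every face of $B$ has an interior vertex, and over a boundary edge there is only the boundary annulus. This gives (iv).
\end{proof}

If an admissible base $B$ has a distinguished boundary cycle of length 7, let $W_k(B)$ be obtained by gluing $X_k$ to $Y(B)$ along the corresponding copy of $T_7$.

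\begin{lemma}\label{W}
The space $W_k(B)$ is a simplicial complex in which every interior edge has degree at least 4. Suppose that, on each remaining boundary torus, we add all missing edges between consecutive rings. Then the nine vertices over each face of $B$ are pairwise adjacent, and every interior triangle is blocked.
\end{lemma}

\begin{proof}
By Lemma \ref{Y}(iv), the only simplices of $Y(B)$ spanned by vertices of $T_7$ are those of $T_7$ itself. So the union is simplicial. A diagonal of $T_7$ has degree at least $1+3$, and any other edge of $T_7$ has degree at least $3+1$. The other interior edges are covered by Lemmas \ref{X} and \ref{Y}.

Each fibre of $Y(B)$ is a 3-cycle. Two fibres over an edge of $B$ are completely joined, by Lemma \ref{Y}(iii), by Lemma \ref{X}(iii), or by the added edges. So the vertices over a face are pairwise adjacent, and the interior triangles of $Y(B)$ are blocked by Lemma \ref{Y}(ii). The interior triangles of $X_k$ are blocked by Lemma \ref{X}(ii).

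A triangle of $T_7$ lies over a boundary edge $e$ of $B$. Its tetrahedron in $X_k$ is spanned by a square, and so also has all of its vertices over $e$. Its tetrahedron in $Y(B)$ lies over the face containing $e$. Hence this triangle is blocked too.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{three-sphere}]
Let $i\ge0$. Start with a wheel with seven spokes and subdivide a face $3i+1$ times, each time with a new vertex. The result is an admissible disc $B$ with $3i+2$ interior vertices and $6i+9$ faces.

The rings of $T_7$ are meridians of the solid torus $X_k$ and longitudes of the solid torus $Y(B)$. So $W_k(B)$ is a triangulation of $S^3$. It is unflippable by Lemma \ref{W} and Proposition \ref{criterion}, and it has
\[
(28k+238)+3(3i+2)=28k+244+9i
\]
vertices. Given $n\ge544$, choose $k\in\{3,\dots,11\}$ so that 9 divides $n-244-28k$. This number is at least $-8$, so it equals $9i$ for some $i\ge0$.

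We have found an isolated vertex of $G_{S^3}(n)$. It is not the only vertex, because a stacked sphere with $n$ vertices is not unflippable.
\end{proof}

The passage to higher dimensions is the one used by Bagchi and Datta for the 16-vertex sphere \cite{bd}. We include the short argument, as our spheres are not neighbourly.

\begin{proof}[Proof of Theorem \ref{all spheres}]
Let $S$ be an unflippable $d$-sphere that is not the boundary of a simplex, and let $v$ be a vertex of $S$. Form the \emph{one-point suspension} $S'$ by replacing $v$ with two vertices $v'$ and $v''$, as follows. Each facet $\sigma$ avoiding $v$ gives two facets $\sigma\cup\{v'\}$ and $\sigma\cup\{v''\}$, and each facet $\sigma\cup\{v\}$ gives the facet $\sigma\cup\{v',v''\}$. Subdividing the edge $v'v''$ gives the usual suspension of $S$, so $S'$ is a $(d+1)$-sphere with one more vertex than $S$. Each of $v'$ and $v''$ is adjacent to all other vertices and has link isomorphic to $S$.

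Suppose that a non-empty face $\alpha$ of $S'$ has link $\partial\beta$, where $\beta$ is not a face and $|\beta|\ge2$. The set $\alpha\cup\beta$ contains a facet, so we may assume that it contains $v'$. Let $L$ be the link of $v'$.

If $v'\in\alpha$, then $\alpha\setminus\{v'\}$ has link $\partial\beta$ in $L$, and $\beta\notin L$. So $L$ is the boundary of a simplex or has a move other than a facet subdivision, a contradiction. If $v'\in\beta$, put $\beta'=\beta\setminus\{v'\}$. Then $\alpha$ has link $\partial\beta'$ in $L$, and $\beta'\notin L$. As $v'$ is adjacent to all other vertices, $|\beta'|\ge2$, and we again have a contradiction.

So $S'$ is unflippable. Now apply this operation $d-3$ times to the 3-spheres of Theorem \ref{three-sphere}.
\end{proof}

\section{Unflippable triangulations of orientable 3-manifolds}

A general 3-manifold need not be built from circle bundles glued along embedded tori. However, it can be cut into solid tori whose boundaries touch themselves and each other. We first find such a decomposition, with a tetrahedron separating the two sides of every square. We then fill the solid tori using Lemma \ref{W}.

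\begin{lemma}\label{decomposition}
Every closed orientable 3-manifold $M$ can be obtained by gluing finitely many solid tori to a 3-dimensional simplicial complex $Z$ so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The boundary of each solid torus is some $T_\ell$ whose rings are meridians, and it is glued to $Z$ by a simplicial map.
\item Any two consecutive rings are mapped to six distinct pairwise adjacent vertices of $Z$.
\item Each triangle of $Z$ lies in exactly one tetrahedron of $Z$ and is the image of exactly one triangle of the tori. The square containing the latter triangle is mapped to the vertex set of this tetrahedron.
\item Each edge of $Z$ is either the image of a diagonal or lies in at least two tetrahedra of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the barycentric subdivision of a triangulation of $M$, with its vertices coloured $0,1,2,3$ by dimension. Orient $M$, and call a tetrahedron of $K$ positive or negative according to the orientation given by the order of its colours. Two tetrahedra sharing a triangle have opposite signs. Each triangle $t$ with colours $1,2,3$ lies in a bipyramid formed by one negative and one positive tetrahedron, and these bipyramids tile $M$.

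View the bipyramid of $t$ as a round ball with equator $\partial t$, whose poles are its two vertices of colour 0. Let $R_t$ be a round solid torus inside this ball, with the same axis, that touches the boundary sphere exactly along the equator. Let $D$ be the disc with triangles $012$, $013$ and $023$. The closure of the complement of $R_t$ in the ball is obtained from $D\times[0,3]$ by identifying $(z,0)$ with $(z,3)$ for each $z\in\partial D$. Here $D\times\{0\}$ and $D\times\{3\}$ are the halves of the boundary sphere in the negative and positive tetrahedra respectively, with vertices matched by colour. The circles $\{z\}\times[0,3]$ for $z\in\partial D$ are meridians of $R_t$.

For $x,h\in\{0,1,2,3\}$, write $x^h$ for the point $(x,h)$. The points $x^0$ and $x^3$ are vertices of $K$, and they coincide for $x\neq0$. The eight points $x^1$ and $x^2$ belong to this bipyramid alone. For distinct colours $x,y$ and $h\in\{0,1,2\}$, we have a square $xy\times[h,h+1]$ with four distinct corners. Cut $M$ along all these squares, in all bipyramids.

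The solid tori $R_t$ are among the resulting pieces. The other pieces are made of the prisms $0xy\times[h,h+1]$. A triangle of $K$ with colours $0,x,y$ lies in one positive and one negative tetrahedron, so it is the top of a prism in one bipyramid and the bottom of a prism in the next. Hence, for each edge $e$ of $K$ with non-zero colours $x$ and $y$, the prisms $0xy\times[h,h+1]$ in the bipyramids containing $e$ form a closed chain, along which the colours are preserved. This chain is a solid torus $R_e$, and the boundaries of the triangles $0xy\times\{h\}$ are meridians.

Associate the triple of colours $123$ with $R_t$, and the triple $0xy$ with $R_e$. The two sides of a square $xy\times[h,h+1]$ then correspond to the two triples containing $x$ and $y$. Order the four triples cyclically as
\[
(123),\qquad(032),\qquad(013),\qquad(021).
\]
For each ordered pair of distinct colours $x,y$, there is exactly one triple in which $y$ follows $x$. On the side corresponding to that triple, cut the square along the diagonal $x^hy^{h+1}$. The two sides of each square receive different diagonals, so we can thicken the square to a tetrahedron that matches both sides. This does not change the homeomorphism type of $M$. Let $Z$ be the union of these tetrahedra.

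The edges of $Z$ are the edges of $K$, the edges $x^hy^h$ with $h\in\{1,2\}$, and the edges $x^hy^{h+1}$, where in the last case $x=y$ is allowed. No two of them have the same ends. Each triangle contains a diagonal, and each diagonal belongs to just one square. So $Z$ is simplicial and (iii) holds. An edge $x^hx^{h+1}$ lies in three squares, an edge $x^hy^h$ with $h\in\{1,2\}$ lies in two, and an edge of $K$ lies in one square for each tetrahedron of $K$ containing it. This gives (iv).

On $\partial R_e$, take the position in the cyclically ordered triple as first coordinate and the position along the chain as second. On $\partial R_t$, take $h$ modulo 3 as first coordinate and the position in $(123)$ as second. In both cases each diagonal increases both coordinates by 1, and the rings are meridians. This gives (i).

Two consecutive rings of $R_e$ consist of the vertices $x^h$ and $x^{h+1}$ in one bipyramid, with $x$ ranging over a triple. Two consecutive rings of $R_t$ are $\{x^0,x^1,x^2\}$ and $\{y^0,y^1,y^2\}$ with $x,y\ne0$, where $x^3=x^0$ and $y^3=y^0$. In both cases the list of edges above gives (ii).
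\end{proof}

For $\ell\ge3$, call a base $B$ an \emph{$\ell$-collar} if it is an admissible annulus with an outer boundary cycle of length $\ell$ and a distinguished inner boundary cycle of length 7, such that the outer neighbours of each interior vertex lie on a single outer edge. To build one, take four concentric cycles of lengths $\ell,\ell,\ell,7$. Triangulate the first two annuli as antiprisms, and the third using edges between its two cycles. Then subdivide at most two faces of the second annulus to make the number of faces divisible by 3. Note that this collar has a face with no boundary vertex.

\begin{lemma}\label{filling}
Take a decomposition of $M$ as in Lemma \ref{decomposition}. Replace each solid torus, with boundary $T_\ell$ say, by $W_k(B)$ for some $\ell$-collar $B$ and some $k\ge3$. The result is an unflippable triangulation of $M$.
\end{lemma}

\begin{proof}
The complex $Y(B)$ is a thickened torus in which the rings on the two boundary components are isotopic. So $W_k(B)$ is a solid torus with boundary $T_\ell$, and the rings are meridians by Lemma \ref{X}(i). Hence the replacement does not change the manifold.

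Every simplex of $W_k(B)$ that is not in $T_\ell$ contains a vertex $p$ that is not in $T_\ell$, by Lemma \ref{Y}(iv). As $B$ is a collar, the neighbours of $p$ in $T_\ell$ lie in two consecutive rings. By Lemma \ref{decomposition}(ii), the gluing map is injective on these vertices. So the gluing does not make any simplex containing $p$ degenerate, and it does not give two of them the same vertex set. The result is therefore a simplicial complex.

Consecutive rings are completely joined in $Z$. By Lemma \ref{W}, the interior triangles of each $W_k(B)$ are blocked and its interior edges have degree at least 4. A triangle of $Z$ lies over an outer edge $e$ of some collar $B$. By Lemma \ref{decomposition}(iii), its tetrahedron in $Z$ has all of its vertices over $e$, while its other tetrahedron lies over the face of $B$ containing $e$. So it is blocked by Lemma \ref{W}.

Finally, consider an edge of $Z$. If it is the image of a diagonal, then it lies in three tetrahedra of some $Y(B)$ and in a tetrahedron of $Z$. Otherwise it lies in at least two tetrahedra of $Z$. These are not consecutive around the edge, since no two tetrahedra of $Z$ share a triangle. In both cases the edge has degree at least 4, and Proposition \ref{criterion} applies.
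\end{proof}

It remains to control the number of vertices.

\begin{proof}[Proof of Theorems \ref{orientable} and \ref{bounded}]
Fix a decomposition of $M$ and a collar for each solid torus. In one of these collars, fix a face $f$ with no boundary vertex. Use a variable parameter $k\in\{3,\dots,11\}$ for this solid torus, and $k=3$ for all the others.

Let $\Theta$ be a triangulation of the 2-sphere with $3i+3$ vertices, where $i\ge1$. Remove a face of $\Theta$ and glue the remaining disc in place of $f$. This adds $3i$ vertices and $6i$ faces, so we still have a collar. By Lemma \ref{filling} we obtain an unflippable triangulation of $M$ with $c+28k+9i$ vertices, where $c$ depends only on our fixed choices. As 28 is coprime to 9, every sufficiently large $n$ has this form. Fix such an $n$, together with $k$ and $i$.

If $\Theta$ consists of $i+1$ concentric triangles joined by antiprisms, then its vertices have degree at most 6. The rest of the construction has bounded size, so Theorem \ref{bounded} follows.

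For Theorem \ref{orientable}, let $\Theta$ vary. By Tutte's enumeration \cite{tutte}, the number of pairwise non-isomorphic maximal planar graphs with $r$ vertices is at least $(256/27)^r\,r^{-O(1)}$. By Lemma \ref{Y}(iii), the graph induced by the vertices over $\Theta$ is obtained from the graph of $\Theta$ by replacing each vertex with a triangle and each edge with a $K_{3,3}$. This graph determines that of $\Theta$: group the vertices with equal closed neighbourhoods, and keep a third of each group.

Only $O(1)$ vertices do not lie over $\Theta$, and in a given triangulation there are $n^{O(1)}$ ways to choose them. So each isomorphism class of triangulations arises from at most $n^{O(1)}$ graphs $\Theta$. As $3i+3=n/3-O(1)$, we obtain at least $(256/27)^{n/3}\,n^{-O(1)}$ unflippable triangulations. This exceeds $2^n$ for large $n$, because $256/27>8$.
\end{proof}

\section{Further work}

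We end with some problems that our constructions leave open.

\begin{enumerate}
\item What happens for other manifolds? We used orientability in Lemma \ref{decomposition} to make all the diagonals around a solid torus lean the same way. We do not expect this hypothesis, or the restriction to dimension three, to be needed.

\begin{conjecture}
Every closed manifold of dimension at least three has an unflippable triangulation with $n$ vertices for all sufficiently large $n$.
\end{conjecture}

\item For which small $n$ is $G_{S^3}(n)$ connected? We have made no attempt to optimise the number 544. The smallest sphere in the proof of Theorem \ref{three-sphere} has 328 vertices, and the first open case is $n=12$.

\item How many extra vertices are needed to connect two triangulations of $S^3$? Faber and Murphy found that, after one facet subdivision, each of the four earlier unflippable spheres can be flipped to the boundary of a polytope \cite{fm}. We do not know whether this is true of our examples, or whether a bounded number of subdivisions is always enough.

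\item Are there infinitely many neighbourly unflippable 3-spheres? Equivalently, are there infinitely many neighbourly 3-spheres with no edge of degree 3?

\item Is the number of unflippable 3-spheres with $n$ vertices more than exponential? For comparison, Nevo, Santos and Wilson showed that there are $2^{\Omega(n^2)}$ triangulations of $S^3$ with $n$ vertices \cite{nsw}.
\end{enumerate}

\end{document}
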